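# Exact Bound States of Adjoints and the Energy of the Two-Dimensional Black Hole

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct exact eigenstates of the double-scaled $c=1$ matrix quantum mechanics (MQM) with any number $k$ of adjoints, in any irrep. They are products of resolvents of a conserved matrix acting on a free-fermion state. In the box of the chiral formalism, their quantisation reduces to Bethe equations. We prove that these equations have solutions in which each column of the Young diagram is a bound state, and we find the energy with an error that vanishes as $N\to\infty$. For the diagram that dominates the entropy, bound states at the Fermi level have the Kazakov–Tseytlin energy of the two-dimensional black hole. This energy was previously obtained from a variational state, with an error of order $k$.

## 1 Introduction

The two-dimensional black hole is one of the few non-supersymmetric black holes whose microstates can be sought in an ordinary quantum mechanics. Kazakov, Kostov and Kutasov proposed that it is described by the non-singlet sectors of the $c=1$ MQM [1]. To exhibit its microstates, one has to solve the Schrödinger equation with a large number $k$ of interacting adjoints.

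Ahmadain, Frenkel, Ray and Soni (AFRS) took an important step in this direction [2]. They proposed a variational "hole-in-the-world" state with the energy found by Kazakov and Tseytlin (KT) [3],

$$E_{\rm KT}=\frac{k}{2\pi}\log\frac{N}{\sqrt k}+O(k). \tag{1}$$

It is not an eigenstate. Its energy has variance $O(k)$, and the $O(k)$ term in (1) is not determined. The concurrent work [4] studied the dominant Young diagrams in the partition function, without constructing wavefunctions.

More precise results are available for a few adjoints. The tree-level problem for one adjoint is solved [5–7]. Scattering of several is known at leading order in the string coupling $1/\mu$ [8], and low-lying levels with one and two adjoints have recently been studied in the $1/N$ expansion [9, 10]. These methods treat the adjoints as a small perturbation, whereas the black hole has $k\gg\mu^2$. The non-singlet sectors are known to be integrable [11], and Kostov suggested using this to diagonalise their S-matrix [7].

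In this paper we construct exact levels for every $k$ and $\mu>0$. Consider the self-conjugate irrep whose Young diagram has columns of lengths $n_c$. We show that it contains levels in which each column is a bound state, with energy above the singlet vacuum

$$\Delta E=\sum_c\varepsilon_{n_c}(x_c)+O\!\left(\frac1{\log N}\right),\qquad 
\varepsilon_n(x)=\frac1{2\pi}\left[n\log\frac{W}{\sqrt{x^2+n^2/4}}+n-2x\arctan\frac n{2x}\right]. \tag{2}$$

Here $W\propto N$ is the depth of the Fermi sea, and $x_c>0$ is the height of the $c$-th rapidity above the Fermi level. As $x_c\to0$ the sum becomes $\frac1{2\pi}\sum_c n_c\log(2eW/n_c)$. The dominant diagram has $n_c\sim\sqrt k$, which gives (1).

Two caveats should be stated at once. First, a discrete spectrum requires a cutoff. We define ours as the many-body form of the box in [12], and we do not prove that a quartic wall gives the same levels. Second, we do not claim that these states dominate the unsubtracted partition function.

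The paper is organised as follows.

1. §2 reviews the KT energy and the chiral formalism.
2. §3 constructs the eigenfunctions, derives the Bethe equations, and checks them against the known solution for one adjoint.
3. §4, the main section, proves (2) and specialises it to the dominant irrep.
4. §5 compares the result with the hole-in-the-world state and lists what remains open.

**Some notation.** The labels $j,l$ run over $1,\dots,N$ and are called sites. The labels $a,b$ run over the $k$ adjoints, and $u_{ab}=u_a-u_b$. We set $\alpha'=1$.

## 2 Review

### 2.1 The Dominant Irrep

An irrep with $k$ adjoints is labelled by two Young diagrams $(\lambda,\nu)$ with $k$ boxes each. It consists of the traceless tensors whose upper and lower indices have these symmetries. The dimensions of such irreps account for the KT entropy $2k\log(N/\sqrt k)$ [2, 13].

The count is dominated by diagrams close to the Plancherel limit shape [14]. With probability tending to one, these have at most $(2+o(1))\sqrt k$ rows and columns. Their rescaled boundary converges uniformly to the curve $(c,n_c)/\sqrt k=(\gamma,\ell)$ given by

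$$\ell=\frac2\pi(\sin\vartheta-\vartheta\cos\vartheta),\qquad \gamma=\ell+2\cos\vartheta,\qquad 0\le\vartheta\le\pi. \tag{3}$$

### 2.2 Chiral Fermions in a Box

We follow [12]. With $X_\pm=(X\pm P)/\sqrt2$, the double-scaled Hamiltonian is

$$H=\tfrac12\operatorname{tr}(P^2-X^2)=-\tfrac12\operatorname{tr}(X_+X_-+X_-X_+).$$

Wavefunctions of $X_+$ and of $X_-$ describe outgoing and incoming states, and are related by Fourier transform. We put the fermions on one side of the barrier, so that the eigenvalues $x_1>\dots>x_N$ of $X_+$ are positive. The singlet eigenstates are

$$\psi_E(X_+)=\frac{\det\big[x_j^{\,iE_l-1/2}\big]}{\Delta(x)},\qquad \Delta(x)=\prod_{j<l}(x_j-x_l), \tag{4}$$

with distinct real $E_l$ and energy $\sum_lE_l$.

Each fermion is reflected with amplitude

$$\mathcal R(E)=(2\pi)^{-1/2}e^{i\pi/4-\pi E/2}\,\Gamma(\tfrac12+iE),\qquad |\mathcal R|^2=(1+e^{2\pi E})^{-1}.$$

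As is usual for the bosonic string, we discard tunnelling and keep only the phase $\varphi=\arg\mathcal R$.

The box identifies the outgoing wave at $x_+=\sqrt\Lambda$ with the incoming wave at $x_-=\sqrt\Lambda$. This gives

$$e^{ip(E)}=1,\qquad p(E)=EL-\varphi(E),\qquad L=\log\Lambda. \tag{5}$$

The derivative $\varphi'$ increases with $|E|$ and equals $\log|E|+o(1)$ at large $|E|$.

The vacuum fills the solutions $E_j^0$ of (5) between $-W$ and $-\mu$. We take $W=\kappa\Lambda$ with $0<\kappa<1$ fixed. Then $p'$ is bounded below by a positive constant throughout the sea, and $N\sim\frac W{2\pi}(1-\log\kappa)$. In particular $L=\log N+O(1)$.

## 3 Exact Eigenstates

In this section we build non-singlet eigenstates from (4) and reduce their quantisation to algebraic equations. The tools are standard: spherical functions [15], the Yangian [16] and the nested Bethe ansatz [17]. We give the derivation in full, in a form adapted to the MQM.

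### 3.1 A Conserved Matrix

In the $X_+$ representation, $H$ generates dilatations. It therefore commutes with the unitary action

$$\psi(X_+)\mapsto|\det g|^N\,\psi(g^\dagger X_+g),\qquad g\in GL(N,\mathbb C),$$

which extends the $U(N)$ symmetry. Let $e_{jl}$ be the holomorphic generators of this action. The matrix $\mathcal L_{lj}=-ie_{jl}$ is the Weyl-ordered product $-X_-X_+$, and $\operatorname{tr}\mathcal L=H$.

For any polynomial $D$ in the $e_{jl}$, the function

$$\Psi=D\,\psi_E \tag{6}$$

is thus an exact eigenfunction with energy $\sum_jE_j$. If $D$ is a $U(N)$ multiplet, so is $\Psi$. We need three properties of these states.

**Reflection.** For $X_->0$, the Fourier transform of $\Psi$ is

$$\hat\Psi(X_-)=c_N\prod_j\mathcal R(E_j)\;(\det X_-)^{-N}\,\Psi(X_-^{-1}), \tag{7}$$

where $c_N$ is a constant phase. For $D=1$ this is the free-fermion result. Both sides transform in the same way under $GL(N,\mathbb C)$, so it holds for every $D$.

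**Asymptotics.** For diagonal $X_+$ with $x_1\gg\dots\gg x_N$,

$$\Delta(x)\,\Psi\to\sum_{w\in S_N}\operatorname{sgn}(w)\,A(E_{w(1)},\dots,E_{w(N)})\prod_jx_j^{\,iE_{w(j)}-1/2},\qquad A(E)=\langle E|D|E\rangle. \tag{8}$$

Here $|E\rangle$ is the highest-weight vector of a Verma module, with $e_{jj}=iE_j+j-\frac{N+1}2$.

To see this, note that $(\det g)^{N/2}\psi_E(X_+g)$ generates all the states (6). In the asymptotic region the eigenvalues of $X_+g$ approach $x_j\delta_j(g)$, where $\delta_j$ is the ratio of the $j$-th and $(j-1)$-th leading minors of $g$. The term $w=1$ in (4) is therefore multiplied by $\prod_j\delta_j(g)^{\,iE_j+j-(N+1)/2}=\langle E|g|E\rangle$. The other terms follow by permuting the $E_j$.

**Exchange.** The function (4) is a spherical function of $GL(N,\mathbb C)/U(N)$, up to a power of the determinant. The Casimirs are therefore constant on the states (6). In the variables $t_j=\log x_j$, the quadratic Casimir gives

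$$\Big[-\sum_j\partial_{t_j}^2+\sum_{j<l}\frac{J_{jl}^2}{2\sinh^2\frac{t_j-t_l}2}\Big]\Phi=\sum_jE_j^2\;\Phi,\qquad \Phi=\Delta(x)\prod_jx_j^{1/2}\,\Psi .$$

Here $J_{jl}^2=s(s+1)$ is the Casimir of the $SU(2)$ acting on sites $j,l$. The spin $s$ is an integer because $\Psi$ has zero weight at diagonal $X_+$.

Send every gap to infinity except $2y=t_j-t_{j+1}$. What remains is the Pöschl–Teller equation with momentum $q=E_j-E_{j+1}$. Its regular solution is $(\partial_y-s\coth y)\cdots(\partial_y-\coth y)\sin qy$. From its large-$y$ form we read off

$$A(\dots,E_{j+1},E_j,\dots)=\prod_{m=1}^s\frac{m+iq}{m-iq}\;A(\dots,E_j,E_{j+1},\dots). \tag{9}$$

This map is unitary, so $\|A\|$ does not depend on the order of the $E_j$.

### 3.2 The Box for Non-Singlets

We extend the box of §2.2 by the following rule. An eigenvalue that leaves at $x_+=\sqrt\Lambda$ returns at $x_-=\sqrt\Lambda$ with the same eigenvector, and the other eigenvalues are unaffected.

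By (7), the largest eigenvalue of $X_-$ occupies the last place in (8), and it carries the extra phase $\varphi$. Matching the two waves gives

$$C\,A(E_2,\dots,E_N,E_1)=e^{ip(E_1)}A(E_1,\dots,E_N) \tag{10}$$

for every ordering of the $E_j$. The operator $C$ relabels the sites by $j\to j+1$ mod $N$. For singlets, (10) reduces to (5).

This is the asymptotic Bethe ansatz [18], which Gomis and Kapustin applied to the spinless Calogero model in an inverted potential [19]. We take it as the definition of the regulated theory. By a *level* we mean a state (6) whose amplitude $A$ is non-zero and obeys (10).

### 3.3 The Bethe Equations

Let $P_{ab}$ be the transpositions in $S_k$. Define

$$R_{ab}=\frac{u_{ab}-iP_{ab}}{u_{ab}-i},\qquad Z_a=R_{a,a-1}\cdots R_{a1}\,R_{ak}\cdots R_{a,a+1}.$$

These are Yang's commuting operators [17]. Let $\eta_a$ and $\tilde\eta_a$ be joint eigenvalues of the $Z_a$ in the irreps $\lambda$ and $\nu$ of $S_k$.

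Suppose that $N\ge k(k+1)$, that $u_{ab}\ne0,\pm i$, and that $u_a\neq E_j\pm\frac i2$. We will show that the irrep $(\lambda,\nu)$ contains a level of energy $\sum_jE_j$ whenever

$$B(u_a)\equiv\prod_j\frac{u_a-E_j+\frac i2}{u_a-E_j-\frac i2}=\eta_a\tilde\eta_a\prod_{b\ne a}\frac{u_{ab}-i}{u_{ab}+i}, \tag{11}$$

$$K(E_j)\equiv\prod_a\frac{u_a-E_j+\frac i2}{u_a-E_j-\frac i2}=e^{ip(E_j)}. \tag{12}$$

**The wavefunction.** Let $T(u)=(u+\frac{iN}2-\mathcal L)^{-1}$. On the states (6), $\mathcal L$ obeys the characteristic identity $\prod_j\big(\mathcal L-E_j-i\frac{N-1}2\big)=0$ [16]. So $T(u)$ is a polynomial in $\mathcal L$, with poles only at $u=E_j-\frac i2$.

Write $T_a$ for $T(u_a)$ acting on the $a$-th factor of $(\mathbb C^N)^{\otimes k}$. Choose rank-one elements $\alpha$ and $\tilde\alpha$ in the $\lambda$ and $\nu$ blocks of $\mathbb C[S_k]$, with $\alpha Z_a=\eta_a\alpha$ and $Z_a\tilde\alpha=\tilde\eta_a\tilde\alpha$. Our state is

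$$\Psi=\big[\alpha\,T_1\cdots T_k\,\tilde\alpha\big]_{\rm traceless}\;\psi_E. \tag{13}$$

It lies in the irrep $(\lambda,\nu)$. By (8), its amplitude is the traceless part of $\alpha F\tilde\alpha$, where $F=\langle E|T_1\cdots T_k|E\rangle$.

**The amplitude.** The $\mathfrak{gl}_N$ commutation relations give

$$R_{ab}T_aT_b=T_bT_aR_{ab}.$$

For an ordering $\sigma$ of the adjoints, let $F_\sigma$ be $F$ with its factors in that order. Let $R_\sigma$ be the product of $R$-matrices that reorders them, so that $R_\sigma F=F_\sigma R_\sigma$. It is well defined by the Yang–Baxter equation and $R_{ab}R_{ba}=1$.

The entry $T_{jl}$ has the weight of $e_{lj}$, so it annihilates $|E\rangle$ when $j>l$. Let $\tau_j$ be the eigenvalue of $T_{jj}$ on $|E\rangle$. The $jj$ entry of the equation defining $T$ gives $(u-E_j+\frac i2)\tau_j=1-i\sum_{l<j}\tau_l$. Hence

$$\tau_j(u)=\frac1{u-E_j+\frac i2}\prod_{l<j}\frac{u-E_l-\frac i2}{u-E_l+\frac i2}. \tag{14}$$

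Let $I=(j_1,\dots,j_k)$ assign sites to the adjoints, and put $\tau_I=\prod_a\tau_{j_a}(u_a)$. Let $\downarrow$ and $\uparrow$ order the adjoints by decreasing and by increasing site.

In a non-zero entry of $F_\sigma$, the row indices are a permutation of the column indices. If the last factor has the smallest column index, or the largest row index, it must be diagonal in order not to annihilate $|E\rangle$. Repeating this argument from right to left gives

$$F_\downarrow|I\rangle=\tau_I|I\rangle,\qquad\langle I|F_\uparrow=\tau_I\langle I|.$$

So $v_I=R_\downarrow^{-1}|I\rangle$ and $v^I=\langle I|R_\uparrow$ are right and left eigenvectors of $F$. Their overlap is

$$\mathcal N_I=v^Iv_I=\prod_{j_a>j_b}\frac{u_{ab}}{u_{ab}-i}.$$

Indeed, $R_{ab}$ acts trivially on adjoints at the same site. Each remaining crossing must remove one inversion of the sites, which selects the identity term of its $R$-matrix.

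The $\tau_I$ are generically distinct. By continuity, we therefore have in all cases

$$F=\sum_I\frac{\tau_I}{\mathcal N_I}\,v_I\,v^I. \tag{15}$$

**The box condition.** The left side of (10) is given by (15) with site 1 counted as the last site. Let $S$ be the set of adjoints that $I$ places at site 1, and let $\bar S$ be the rest. The term $I$ changes in three ways.

- By (14), $\tau_I$ is multiplied by $K(E_1)\prod_{a\in S}B(u_a)^{-1}$.
- The factor $1/\mathcal N_I$ is multiplied by $\prod_{a\in S}\prod_{b\ne a}\frac{u_{ab}-i}{u_{ab}+i}$. Pairs inside $S$ cancel in this product.
- The vectors become $Z_Sv_I$ and $v^IZ_S$, where $Z_S=R_{(S,\bar S)}^{-1}R_{(\bar S,S)}$.

Moving the members of $S$ to the end one at a time shows that $Z_S=\prod_{a\in S}Z_a$. Between $\alpha$ and $\tilde\alpha$, the two copies of $Z_S$ become $\prod_{a\in S}\eta_a\tilde\eta_a$. If (11) holds, all dependence on $S$ cancels, and

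$$C\,A(E_2,\dots,E_N,E_1)=K(E_1)\,A(E_1,\dots,E_N). \tag{16}$$

Equation (12) turns this into (10). Appendix A shows that $A\ne0$, which completes the derivation.

As a check on the algebra, take $N=k=2$, $\lambda=\nu=(2)$ and $E_1=-E_2=q/2$. Then (11) is solved by $u_1=-u_2$ with $u_1^2=(1+q^2)/12$. This gives $K(E_1)=\frac{(q-i)(q-2i)}{(q+i)(q+2i)}$, exactly as (9) and (10) require for spin two.

### 3.4 A Single Adjoint

We can test the box against the usual eigenvalue description. For $k=1$, equation (11) says that the phase of $B(u)$ is a multiple of $2\pi$. At large $\mu$ this phase is

$$\arg B(u)=\int_\mu^W\frac{dE}{2\pi}\,\frac{\log(\Lambda/E)}{u+E}.$$

Put $u+\mu=\mu e^{-2\pi\epsilon}$, so that (2) gives $\Delta E=\frac1{2\pi}\log\frac W\mu+\epsilon$. Differentiating and integrating by parts, we find

$$\frac{d\arg B}{d\epsilon}=\log\frac\Lambda\mu-\frac{2\pi\epsilon}{e^{2\pi\epsilon}-1}
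=\Big[\log\frac\Lambda\mu+2\pi\epsilon\Big]-\pi\epsilon\,(\coth\pi\epsilon+1).$$

The bracket is the contribution of the free motion of a long string. The last term is the derivative of Maldacena's scattering phase [5], which Fidkowski derived from the adjoint eigenvalue equation [6]. The box thus reproduces the full energy dependence of the known density of states. A similar integral over the Fermi sea appears in [7].

## 4 Energy

We now solve (11) and (12). We fix $k$, $\mu$ and $\kappa$, and take $N\to\infty$. Divide the adjoints into consecutively labelled clusters of sizes $n_c$, in one of two ways:

- **A gas.** The diagrams $\lambda,\nu$ are arbitrary, and every $n_c=1$.
- **Bound columns.** We have $\lambda=\nu$, and the $n_c$ are the column lengths of $\lambda$.

Choose generic real centres $z_c>-\mu$, meaning centres outside the zero set of some non-zero polynomial. The *string point* is the configuration in which cluster $c$ has rapidities

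$$z_c+i\Big(r-\frac{n_c+1}2\Big),\qquad r=1,\dots,n_c. \tag{17}$$

**Main result.** *For all sufficiently large $N$, the irrep $(\lambda,\nu)$ contains a level whose rapidities $u_a$ are within $O(1/L)$ of (17). Its energy is (2), with $x_c=z_c+\mu$.*

Configurations like (17) are the usual bound states of the Bethe ansatz. Their existence is often assumed as the string hypothesis; here we prove it. The implied constants may depend on $k,\mu,\kappa$ and the centres, but not on $N$.

### 4.1 Binding the Adjoints

Write $b\sim a$ when $b\ne a$ lies in the same cluster as $a$. We first show that, for a suitable branch of eigenvalues, (11) takes the form

$$B(u_a)=G_a(u)\prod_{b\sim a}\frac{u_{ab}+i}{u_{ab}-i}, \tag{18}$$

where $G_a$ is independent of $N$, analytic, and non-zero near the string point.

Let $\hat Z_a$ be $Z_a$ with each $R_{ab}$ replaced by $1-iP_{ab}/u_{ab}$. In terms of its eigenvalues $h_a,\tilde h_a$, equation (11) reads

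$$B(u_a)=h_a\tilde h_a\prod_{b\ne a}\frac{u_{ab}^2}{u_{ab}^2+1}. \tag{19}$$

**The gas.** For $1\ll u_1\ll\dots\ll u_k$, we have $u_a(\hat Z_a-1)\to-i\sum_{b<a}P_{ab}$. These are the Jucys–Murphy elements, whose joint spectrum in each irrep of $S_k$ is simple [20]. The joint spectrum of the $\hat Z_a$ is therefore simple at generic centres, and every branch is analytic there. The $\hat Z_a$ are invertible for distinct real $u_a$, so (18) holds on every branch.

**Bound columns.** We proceed in three steps.

*Step 1: an invariant vector.* On the hyperplane $u_{a+1}=u_a+i$, the factor belonging to the pair $(a,a+1)$ is $1+P_{a,a+1}$. Its kernel $\mathcal K_a$ is preserved by every $\hat Z_b$:

- $\hat Z_a$ annihilates it, since $1+P_{a,a+1}$ is its rightmost factor.
- $\hat Z_{a+1}$ maps into it, since its leftmost factor is $1-P_{a,a+1}$.
- The other $\hat Z_b$ preserve it by the Yang–Baxter equation.

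At the string point, the space of vectors antisymmetric within every cluster is therefore invariant. In the irrep $\lambda$ its dimension is the Kostka number $K_{\lambda'\lambda'}=1$, where $\lambda'$ is the transposed diagram. Let $w_0$ span it.

*Step 2: simplicity.* The function $\operatorname{tr}_0\prod_{a=k}^1\big(1-\frac{iP_{0a}}{x-u_a}\big)$ has residue $-i\hat Z_a$ at $x=u_a$. Expanding it at large $x$ gives

$$\sum_a(\hat Z_a-1)=0,\qquad \sum_au_a(\hat Z_a-1)=-i\sum_{a<b}P_{ab}.$$

Now consider $\mathcal M=\sum_a(u_a-z_{c(a)})(\hat Z_a-1)$, where $c(a)$ is the cluster of $a$. When the centres are sent far apart, the clusters decouple. Applying the sum rules to each cluster gives

$$\mathcal M\to-i\sum_{a<b,\ a\sim b}P_{ab}.$$

This sum of transpositions attains its minimum only on $w_0$. So $w_0$ belongs to a simple eigenvalue of $\mathcal M$ for widely separated centres. Since $\mathcal M$ is rational in the centres, the same holds for generic centres.

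Hence $w_0$ extends to an analytic eigenvector $w(u)$ of $\mathcal M$ near the string point. The $\hat Z_a$ commute with $\mathcal M$, so $w(u)$ is a joint eigenvector, with analytic eigenvalues $h_a(u)$.

*Step 3: the zeros of $h_a$.* Suppose $a+1\sim a$. On the hyperplane $u_{a+1}=u_a+i$, the space $\mathcal K_a$ is invariant and contains $w_0$. By simplicity it contains $w(u)$, so $h_a=0$ there. It follows that

$$g_a=h_a\Big/\prod_{b\sim a}\Big(1+\frac i{u_{ab}}\Big)$$

is analytic. By first-order perturbation theory, its value at the string point is rational in the centres. This value tends to $1$ as the centres separate, so it is generically non-zero.

Taking $\tilde h_a=h_a$ in (19) now gives (18), with

$$G_a=g_a^2\prod_{c(b)\ne c(a)}\frac{u_{ab}^2}{u_{ab}^2+1}.$$

### 4.2 Including the Backreaction

The adjoints shift the fermion energies through (12), and the fermions fix the rapidities through (18). We solve the coupled system by a fixed-point argument on the polynomial $Q(x)=\prod_a(x-u_a)$. Let $Q_0$ be its value at the string point.

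**Fermions for given adjoints.** Let $Q$ be monic, with real coefficients, and lie in a small fixed ball around $Q_0$. Then

$$K(E)=\frac{Q(E-\frac i2)}{Q(E+\frac i2)}=e^{i\Theta(E)},$$

where $\Theta$ is real and vanishes as $E\to-\infty$. The roots of $Q$ lie strictly to the right of $-\mu$. Throughout the sea we therefore have $\Theta=O\big((1+|E|)^{-1}\big)$ and $\Theta'=O\big((1+E^2)^{-1}\big)$.

At large $L$, the function $p-\Theta$ is increasing. We solve (12) by defining $E_j$ through

$$p(E_j)-\Theta(E_j)=p(E_j^0). \tag{20}$$

The $E_j$ are real, distinct and continuous in $Q$. Since the unperturbed level density is $p'/2\pi$, they obey

$$\sum_j\frac1{1+E_j^2}=O(L),\qquad\sum_j\frac{|E_j-E_j^0|}{1+E_j^2}=O(1). \tag{21}$$

The first estimate shows that the first and second derivatives of $\log B$ are $O(L)$ near the string point.

**Adjoints for given fermions.** Consider a cluster of size $n$ and centre $z$, with its members numbered $1,\dots,n$. As coordinates we use the mean rapidity $\zeta$ and the deviations $d_r=u_{r+1}-u_r-i$. We work in the polydisc $|\zeta-z|<M/L$, $|d_r|<L^{-2}$ for all clusters, with $M$ to be chosen.

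Multiply the first $r<n$ equations (18) of the cluster. The factors with both labels at most $r$ cancel. The only remaining factor that vanishes at the string point is $u_{r,r+1}+i=-d_r$. So

$$d_r=U_r(u)\prod_{a\le r}B(u_a), \tag{22}$$

where $U_r$ is analytic and non-zero.

At the string point the product telescopes:

$$\Big|\prod_{a\le r}B(u_a)\Big|^2=\prod_j\frac{(z-E_j)^2+(\frac n2-r)^2}{(z-E_j)^2+\frac{n^2}4}.$$

Every factor is less than one, and of order $L$ of them are bounded away from one. The logarithm of the product changes by only $O(M)$ across the polydisc. The right side of (22) is therefore exponentially small in $L$.

The product of all $n$ equations gives

$$\mathcal F(u)\equiv-i\sum_{a\le n}\log\frac{B(u_a)}{G_a(u)}-2\pi m=0,\qquad m\in\mathbb Z. \tag{23}$$

At $d_r=0$,

$$-i\sum_a\log B(u_a)=\sum_j\theta_n(\zeta-E_j),\qquad\theta_n(x)=2\arctan\frac n{2x}.$$

The $\zeta$-derivative of this sum at $\zeta=z$, which we call $\mathcal D$, is negative and of exact order $L$.

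Choose $m$ so that $\mathcal F=O(1)$ at the string point when $E_j=E_j^0$. By the second estimate in (21), the same $m$ works for every $Q$ in our ball. Throughout the polydisc we then have

$$\mathcal F=\mathcal D\,(\zeta-z)+O(1)+O(M^2/L).$$

Consider the holomorphic map that sends $\zeta$ to $\zeta-\mathcal F/\mathcal D$ and $d_r$ to the right side of (22), in every cluster. For $M$ large and then $L$ large, it maps the polydisc into one of half the radii. By the Earle–Hamilton theorem [21], such a map has a unique fixed point. Uniqueness implies that the fixed point depends continuously on the $E_j$.

The right side of (22) does not vanish, so $d_r\ne0$. The fixed point therefore solves (18) and satisfies the hypotheses of §3.3. Call its polynomial $\tilde Q$.

**Reality.** Equation (16) used only (11), so it holds for $\tilde Q$. By (9), the amplitudes on its two sides have the same non-zero norm. Hence

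$$\big|\tilde Q(E_j-\tfrac i2)\big|=\big|\tilde Q(E_j+\tfrac i2)\big|$$

at $N>2k$ real points. Let $\tilde Q^*$ be $\tilde Q$ with conjugated coefficients. The squared equality is then a polynomial identity, which says that $\tilde Q/\tilde Q^*$ has period $i$. A periodic rational function is constant, so $\tilde Q$ is real.

The map $Q\mapsto\tilde Q$ is thus a continuous map of our real ball into itself, with image within $O(1/L)$ of $Q_0$. By Brouwer's theorem it has a fixed point. This solves (11) and (12) simultaneously, and so gives a level.

### 4.3 The Energy of a Level

It remains to add up the shifts in (20). Two applications of the mean value theorem, with $p''=O\big((1+|E|)^{-1}\big)$, give

$$E_j-E_j^0=\frac{\Theta(E_j^0)}{2\pi}\,(E_{j+1}^0-E_j^0)+O\!\left(\frac1{(1+E^2)\,p'(E)^2}\right)_{E=E_j^0}.$$

The first terms form a Riemann sum. The remainders and the error of the Riemann sum are both bounded by a multiple of

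$$\int_{-W}^{-\mu}\frac{dE}{(1+E^2)\,p'(E)}=O(1/L).$$

The endpoints also contribute $O(1/L)$.

Replacing $Q$ by $Q_0$ changes $\Theta$ by $O\big(L^{-1}(1+E^2)^{-1}\big)$. For $Q_0$ the product $K$ telescopes, and $\Theta(E)=\sum_c\theta_{n_c}(z_c-E)$. Therefore

$$\Delta E=\sum_j(E_j-E_j^0)=\sum_c\int_{-W}^{-\mu}\frac{dE}{2\pi}\,\theta_{n_c}(z_c-E)+O(1/L).$$

An antiderivative of $\theta_n(x)$ is $x\,\theta_n(x)+\frac n2\log(x^2+\frac{n^2}4)$. Evaluating it at the endpoints gives (2), which proves the main result.

Since $\theta_n<n\theta_1$ for $n>1$, we have $\varepsilon_n(x)<n\,\varepsilon_1(x)$. A cluster thus has lower energy than $n$ separate adjoints at the same rapidity.

### 4.4 States with the KT Energy

The function $\varepsilon_n(x)$ is decreasing, because $\varepsilon_n'=-\theta_n/2\pi$. Generic centres can be taken arbitrarily close to the Fermi level, where the energy of the bound columns approaches its supremum over $x_c>0$:

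$$E_\lambda=\frac1{2\pi}\sum_cn_c\log\frac{2eW}{n_c}. \tag{24}$$

This holds for every Young diagram, and it is independent of $\mu$.

Now let $\lambda$ be a dominant diagram with $k\gg1$. The function $\ell\log\ell$ is continuous on bounded intervals, so the sum in (24) converges to an integral over the curve (3). Using $d\gamma=-\frac2\pi(\pi-\vartheta)\sin\vartheta\,d\vartheta$, we obtain

$$E_\lambda=\frac k{2\pi}\left[\log\frac W{\sqrt k}+a_*\right]+o(k),\qquad 
a_*=1+\log2-\frac2\pi\int_0^\pi(\pi-\vartheta)\sin\vartheta\;\ell\log\ell\;d\vartheta. \tag{25}$$

Since $W\propto N$, this is the KT energy (1), with the term of order $k$ now determined. The scale $\sqrt k$ enters as the length of a typical column. By (2), all the levels with $0<x_c\lesssim\sqrt k$ also have energy (1).

The ratio $W/N$ depends on the cutoff and shifts the energy of every adjoint equally. It drops out if we measure energies from the point $\epsilon=0$ of §3.4:

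$$E_\lambda-\frac k{2\pi}\log\frac W\mu=\frac k{2\pi}\left[\log\frac\mu{\sqrt k}+a_*\right]+o(k).$$

## 5 Discussion

We have found exact levels of the boxed MQM in every irrep, including bound states with the KT energy in the dominant one. In the ungauged model each level is a full $U(N)$ multiplet, so the entropy count of [2] applies to it unchanged.

### 5.1 Comparison with the Hole in the World

Our result supports the proposal of AFRS that binding among the adjoints produces the KT energy, and it sharpens that proposal in three ways. The states are stationary, whereas theirs has energy variance $O(k)$. The error in the energy is $O(1/\log N)$, whereas theirs is $O(k)$. The construction covers every self-conjugate diagram and includes the backreaction on the Fermi sea exactly.

The picture also changes. We find one bound state per column, and we do not impose a gap in the eigenvalue density. The states extend through the box and describe composite long strings.

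AFRS offered tentative evidence that their state lies near the bottom of its sector. In our box this is not the case. Taking the $x_c$ large in (2) gives levels arbitrarily far below (1) as $N\to\infty$. This extends to every irrep a fact known for one adjoint [5, 9].

### 5.2 Open Questions

We have not shown that (11) and (12) give all the levels. Nor have we shown that the box agrees with a confining potential for $k>1$.

We also have not computed the partition function, so (25) is not a derivation of the $O(k)$ term in the KT free energy. That would require summing over all Bethe states and subtracting the cutoff-dependent part. The thermodynamic Bethe ansatz for (11) and (12) is the natural way to attempt this.

## A The Amplitude Does Not Vanish

We show that $\alpha F\tilde\alpha$ has a non-zero traceless part, by pairing it with a traceless tensor.

Choose $k$ consecutive blocks of $k+1$ sites each. Within one block, (14) is a common factor, non-zero at every $u_a$, times the monic polynomial

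$$\Pi_j(u)=\prod_{l<j}\big(u-E_l-\tfrac i2\big)\prod_{l>j}\big(u-E_l+\tfrac i2\big),$$

where $l$ runs over the block. The matrix $\Pi_j(E_l-\frac i2)$ is triangular with non-zero diagonal, so the $\Pi_j$ span the polynomials of degree at most $k$. The combinations whose coefficients sum to zero give all polynomials of degree less than $k$.

We can therefore find traceless diagonal matrices $f_a$, supported on the $a$-th block, such that

$$\sum_j(f_a)_{jj}\,\tau_j(u_b)=\delta_{ab}.$$

The $f_a$ have disjoint supports, so every contraction of $f=f_1\otimes\dots\otimes f_k$ vanishes. For $\rho,\rho'\in S_k$, the quantity $\operatorname{tr}(f\rho\,\alpha F\tilde\alpha\,\rho')$ thus depends only on the traceless part of $\alpha F\tilde\alpha$.

Insert (15), and write the trace as a sum over assignments $J$ that place the $a$-th adjoint in the $a$-th block. Only the permutations $I$ of $J$ contribute, and their matrix elements depend only on the permutation. The sum over $J$ then selects $I=J$. The result is

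$$\frac1{\mathcal N_J}\,\langle J|\rho\,\alpha\,v_J\;\;v^J\tilde\alpha\,\rho'|J\rangle$$

for any one such $J$.

The sites in $J$ are distinct, so $S_k$ acts on its permutations by the regular representation. Since $R_\downarrow$ and $R_\uparrow$ are invertible, both $\alpha v_J$ and $v^J\tilde\alpha$ are non-zero. A suitable choice of $\rho$ and $\rho'$ makes the expression non-zero, as required.
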